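\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\bm{\omega}}
\newcommand{\ba}{\bm{a}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\emp}{emp}

\title{Information Design with Framing at Scale:\\ A Linking Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of information design with framing of D\"utting et al., a sender uses language to shift a receiver's prior and then signals in the Bayesian way. We solve this model when one framing accompanies a large number $n$ of independent decisions. We allow any finite game among the receivers in which every action is strictly inducible, and any framing that moves each receiver's prior. We characterize exactly the outcomes that the sender can implement as $n\to\infty$, by convex constraints on a single decision. Equilibrium selection plays no role in the limit: the sender's value is the same whether the receivers play the best or the worst rationalizable strategies. Moreover, the effect of a framing does not vanish with its strength. Against one receiver, an arbitrarily weak framing lets the sender take the action frequencies of any obedient scheme and match them to the states however she likes. A single scheme, computed without the framing-to-belief mapping, approximately secures this weak-framing value against all framings of strength at least $\eps$ once $n$ is of order $1/\eps^2$. This order is necessary to beat the classical value by a constant.
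\end{abstract}

\section{Introduction}

Information design asks how far a \emph{sender} can steer the decisions of \emph{receivers} by choosing what they learn. With a common prior the answer is well known: she can induce exactly the obedient joint distributions of states and actions \cite{KG,BM}. D\"utting, Hossain, Lin, Paes Leme, Ravindranath, Xu and Zuo \cite{DHL} give the sender a second instrument, a \emph{framing}, which is a piece of language that shifts the receiver's prior before any signal is sent. Large language models (LLMs) make framings cheap to generate and test. This raises two questions. How much power does framing add to signaling? And how accurately must the sender predict a framing's effect in order to use it?

For a single decision, \cite{DHL} show that the sender's optimal utility is locally Lipschitz in the induced prior, so a weak framing has a small effect. But a framing rarely serves a single decision. In their advertising application, one slogan covers a whole line of products, and the brand is free to correlate its signals across them. We show that this freedom changes the answer to both questions.

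As a running example, suppose that each of a brand's $n$ products is independently good or bad with equal probability. A customer wants to buy exactly the good ones. The brand, which can sell good stock elsewhere, wants him to buy exactly the bad ones. With a common prior, he errs on at most half of the products in expectation. Now let a slogan make him believe that each product is good with probability $51\%$. For $n=1$ this is worth nothing to the brand. For large $n$, let the brand publicly commit to the following scheme, driven by one hidden coin toss.
\begin{itemize}[nosep]
\item With probability $0.99$, every product receives the wrong label.
\item With probability $0.01$, labels are truthful, except that each good product is labeled bad with probability $1/51$.
\end{itemize}
The customer expects $49\%$ good labels in the first case and $50\%$ in the second. In fact the first case produces $50\%$. Bayes' rule therefore makes him nearly certain that the second case has occurred, and he follows the labels. With probability approaching $0.99$, he errs on \emph{every} product. He understands the scheme and updates correctly. His only mistake is one percentage point in the base rate.

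The sender's power is nonetheless limited. For instance, if a purchase requires $90\%$ confidence, the same slogan cannot make the customer buy everything. This paper finds the exact limit, for one receiver and for games among many.

\subsection{Summary of Our Contributions}

\textbf{Model and Problem Formulation:} Section~\ref{sec:model} extends the model of \cite{DHL} to $m$ receivers who play a finite game on each of $n$ independent states. A framing induces a prior $\mu_i$ in receiver $i$, while the true prior is $\mu_0$. The sender commits to an arbitrary private signaling scheme on all $n$ states. We evaluate it under both the best and the worst rationalizable play.

\textbf{An Exact Characterization:} Our main result (Theorem~\ref{thm:main}) determines the implementable outcomes as $n\to\infty$, whenever $\mu_i\ne\mu_0$ for every receiver. Obedience is replaced by a weaker requirement. Each receiver's \emph{action frequencies} must be obedient in some alternative outcome that he finds no more surprising than the truth. The other receivers' action frequencies in that alternative must be justified in the same way, and so on. Surprise is measured by relative entropy.

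These constraints are convex, and truncating the recursion causes an error that decays geometrically. Every outcome that meets them can be approached under \emph{all} rationalizable play, and no other outcome can be approached under \emph{any} rationalizable play. So the theorem also solves the design problem under adversarial equilibrium selection in this model, with no assumption of binary actions or supermodularity.

\textbf{Weak and Unknown Framings:} As the framing becomes weaker, the value tends to a number $V^\circ$ that can far exceed the classical value. For one receiver, $V^\circ$ is the value of a small linear program. One scheme guarantees nearly $V^\circ$ against all framings of strength at least $\eps$, using $O(1/\eps^2)$ decisions (Theorem~\ref{thm:universal}), and $\Omega(1/\eps^2)$ decisions are needed to gain a constant over the classical value (Proposition~\ref{prop:threshold}). Hence, with one receiver and only weak framings available, nearly optimal joint design needs neither a search over language nor an estimate of the induced belief (Corollary~\ref{cor:joint}). A lower bound on the strength of one framing is enough.

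\subsection{Related Work}

\textbf{Framing and heterogeneous priors.} Our starting point is \cite{DHL}, which treats one receiver and one decision. Alonso and C\^amara \cite{AC} characterize optimal persuasion under heterogeneous priors, and Miyashita \cite{Miy} studies the linear program for many receivers. These methods apply to our model for each fixed $n$, but on a state space that is exponential in $n$. Kaz{\i}kl{\i} et al.\ \cite{KSGY} prove continuity under prior mismatch in a Gaussian model. Kosterina \cite{Kos} and Li and Lin \cite{LL} study senders who do not know the receiver's prior. We are not aware of an earlier characterization for many decisions under heterogeneous priors, even with one receiver.

\textbf{Linking decisions.} Jackson and Sonnenschein \cite{JS} overcome incentive constraints in mechanism design by imposing quotas across many decisions, and Chakraborty and Harbaugh \cite{CH} link issues in cheap talk. We borrow the use of quotas. Lin and Liu \cite{LinLiu} study deviations by the sender that preserve the distribution of messages. In our model she can announce such a deviation and still profit from it. Le Treust and Tomala \cite{LT} use information theory to study persuasion about many states, with a common prior and a limited channel. Our upper bound uses an entropy argument from Csisz\'ar's conditional limit theorem \cite{Csi}.

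\textbf{Adversarial equilibrium selection.} With a common prior, this problem is studied by Mathevet, Perego and Taneva \cite{MPT}, and solved for binary-action supermodular games by Morris, Oyama and Takahashi \cite{MOT}. Our construction uses contagion as in \cite{Rub,WY}, and chains of increasingly likely events as in Lipman \cite{Lip} and Oyama and Tercieux \cite{OT}. Gaining control of behavior a little at a time recalls Abreu and Matsushima \cite{AM}. The work on contagion suggests that unbounded disagreement about payoff-irrelevant events lets a designer control one game. Here the disagreement per decision is fixed and concerns only the payoff state, and the sender must control almost all $n$ games at once.

\textbf{Misspecified receivers.} Strong manipulation is known to be possible when receivers neglect correlation \cite{LMR} or know only some statistics of the scheme \cite{Gio}. Our receivers know the scheme exactly. That a small misspecification can derail inference from many observations is a theme of Frick, Iijima and Ishii \cite{FII}.

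\section{Model: Framing with Many Decisions}\label{sec:model}

\paragraph{The Base Game.} There is a sender (she) and receivers $i\in[m]=\{1,\dots,m\}$ (each he). The state space $\Omega$ and the action sets $\A_i$ are finite, and $\A=\prod_i\A_i$. The utilities of the sender and the receivers are $u,v_1,\dots,v_m:\A\times\Omega\to[0,1]$. The true prior $\mu_0$ has full support, and $p_0=\min_\omega\mu_0(\omega)$.

An \emph{outcome} is a distribution $\gamma\in\Delta(\Omega\times\A)$. We write $\nu(\gamma)$ for its marginal on $\Omega$, $q_i(\gamma)$ for its marginal on $\A_i$, and $u(\gamma)$ for the sender's expected utility. It is \emph{obedient for $i$} if
\[
\sum_{\omega,a_{-i}}\gamma(\omega,a_i,a_{-i})\big[v_i(a_i,a_{-i},\omega)-v_i(a_i',a_{-i},\omega)\big]\ge0\qquad\forall a_i,a_i'\in\A_i.
\]
A \emph{Bayes correlated equilibrium} (BCE) is an outcome with $\nu(\gamma)=\mu_0$ that is obedient for everyone. The \emph{classical value} $U^*$ is the maximum of $u(\gamma)$ over BCEs \cite{BM}.

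\paragraph{Framing.} As in \cite{DHL}, the sender chooses a state-independent framing $c$ from a space $C$. It induces in receiver $i$ a prior $\mu_i=\ell_i(c)$, which we assume has full support. The \emph{strength} of the framing on receiver $i$ is the largest change that it makes to any log-odds:
\[
\max_\omega\log\frac{\mu_i(\omega)}{\mu_0(\omega)}-\min_\omega\log\frac{\mu_i(\omega)}{\mu_0(\omega)}.
\]
Logarithms are natural and $\KL{\cdot}{\cdot}$ is relative entropy. For $0\le i,j\le m$ let $h_{ij}=\log(\mu_i/\mu_j)\in\mathbb R^\Omega$. Then every $\nu\in\Delta(\Omega)$ satisfies
\begin{equation}\label{eq:change}
\KL{\nu}{\mu_j}=\KL{\nu}{\mu_i}+\ip{\nu}{h_{ij}}.
\end{equation}

\paragraph{Sender-Receiver Interactions.} There are $n$ decisions, with states $\bw=(\omega_1,\dots,\omega_n)$. The sender commits to a scheme $\pi:\Omega^n\to\Delta(\Ss_1\times\dots\times\Ss_m)$ with finite signal sets. We discard signals that are never sent. For $0\le i\le m$ let
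\[
P_i(\bw,s)=\pi(s\mid\bw)\prod_{t=1}^n\mu_i(\omega_t).
\]
Thus $P_0$ is the true law and $P_i$ is the law in which receiver $i$ believes. The scheme and the receivers' priors are common knowledge among the receivers. Receiver $i$ sees $s_i$ and chooses an action vector $\ba_i\in\A_i^n$. All utilities are averages over the $n$ decisions. We write $\emp(\cdot)$ for the empirical distribution of a vector.

We use interim correlated rationalizability \cite{DFM}. Let $R^0(s_i)=\A_i^n$. For $k\ge1$, let $R^k(s_i)$ contain the vectors that are best responses to some \emph{conjecture}. A conjecture is a law of $(\bw,s_{-i},\ba_{-i})$ under which $(\bw,s_{-i})\sim P_i(\cdot\mid s_i)$ and $\ba_j\in R^{k-1}(s_j)$ almost surely for all $j\neq i$. These sets are nonempty and decrease with $k$. The vectors in their intersection are \emph{rationalizable} at $s_i$.

\begin{definition}[Sender's values]
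A \emph{rationalizable outcome} of $\pi$ is the expected empirical distribution of state-action pairs, $\E[\emp(\bw,\ba)]$, where $(\bw,s)\sim P_0$ and $\ba$ is any random profile with each $\ba_i$ rationalizable at $s_i$. With $\gamma$ ranging over these outcomes, let
\[
\overline U_n=\sup_\pi\max_\gamma u(\gamma),\qquad \underline U_n=\sup_\pi\min_\gamma u(\gamma).
\]
\end{definition}

Bayes--Nash equilibria exist and use only rationalizable actions. So the sender's value under any equilibrium selection rule lies in $[\underline U_n,\overline U_n]$.

The same recursion defines sets $R^k(\phi)\subseteq\A_i$ for a single decision in a \emph{finite type space}. This consists of finite sets $\Phi_i$ and an arbitrary belief $\beta_\phi\in\Delta(\Omega\times\Phi_{-i})$ for each $\phi\in\Phi_i$. We maintain one regularity assumption.

\begin{assumption}[Strict inducibility]\label{as:ind}
There are a finite type space and an integer $L\ge1$ such that, for every $i$ and $a\in\A_i$, some type $\phi(a)\in\Phi_i$ has $R^L(\phi(a))=\{a\}$.
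\end{assumption}

In words, every action is the only rationalizable choice under some beliefs. For $m=1$ this is exactly the inducibility assumption of \cite{DHL}. It holds with $L=1$ if every action is strictly dominant in some state, and it also covers actions that can be reached only by contagion, as in \cite{Pen}.

\section{Framing and Signaling over Many Decisions}\label{sec:main}

We fix a framing, and hence $\mu_1,\dots,\mu_m$, and determine what signaling can achieve with it.

\subsection{The Implementable Outcomes}

In the running example, the customer follows the labels because he believes in an outcome other than the true one. With several receivers, he also needs an account of why the others act as he thinks they do. We record these accounts on a tree.

A \emph{node} is a sequence $x=(i_1,\dots,i_d)$ of receivers with no two consecutive entries equal. Its \emph{depth} is $|x|=d$ and its \emph{owner} is $i_d$. The root $\varnothing$ has owner $0$. The children of $x$ are the nodes $xj$, one for each receiver $j$ other than the owner. Node $(i,j)$ stands for what $i$ thinks that $j$ thinks is happening.

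\begin{definition}[Justification]\label{def:just}
Given outcomes $(\gamma_x)_{|x|\le K}$, put $\nu_x=\nu(\gamma_x)$ and define \emph{surprise budgets} by
\[
r_\varnothing=0,\qquad r_{xj}=r_x+\ip{\nu_x}{h_{ij}}\quad\text{where $i$ is the owner of $x$}.
\]
The family is a \emph{depth-$K$ justification} of $\gamma_\varnothing$ if $\nu_\varnothing=\mu_0$ and, for each of its nodes $x\ne\varnothing$ with owner $i$ and parent $y$:
\begin{enumerate}[label=(J\arabic*),nosep]
\item $q_i(\gamma_x)=q_i(\gamma_y)$;
\item $\gamma_x$ is obedient for $i$;
\item $\KL{\nu_x}{\mu_i}\le r_x$.
\end{enumerate}
Let $\G_K$ be the set of outcomes with a depth-$K$ justification, and $\G=\bigcap_K\G_K$. Let $V_K$ and $V$ be the maxima of $u(\gamma)$ over $\G_K$ and $\G$.
\end{definition}

The first budget is $r_{(i)}=\KL{\mu_0}{\mu_i}$, the exponential rate at which receiver $i$ finds the true state frequencies unlikely. The recursion converts one receiver's surprise into another's, using \eqref{eq:change}. Budgets are linear in the outcomes, so $V_K$ is the value of a convex program. The sets $\G_K$ are compact and decreasing. They contain every BCE, as one sees by placing it at every node. Hence $V_K\downarrow V$.

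\begin{theorem}[Linking theorem]\label{thm:main}
Suppose $\mu_i\neq\mu_0$ for every $i\in[m]$.
\begin{enumerate}[(a),nosep]
\item For any sequence of schemes with $n\to\infty$, every limit point of rationalizable outcomes lies in $\G$.
\item For every $\gamma\in\G$ there are schemes $\pi_n$ whose rationalizable outcomes all converge, uniformly, to $\gamma$.
\item Let $p=\min_{0\le i\le m}\min_\omega\mu_i(\omega)$ and $\theta=p/(2L)$. Then
\[
\lim_{n\to\infty}\underline U_n=\lim_{n\to\infty}\overline U_n=V,\qquad 0\le V_K-V\le(1-\theta)^K\quad\text{for all }K\ge1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
The full proof is in Appendix~\ref{app:main}. For (a), condition receiver $i$'s own law on the signals at which he may play given action frequencies. This yields an outcome that is obedient for him. The conditioning event cannot be much rarer, in his eyes, than the truth. This bounds the shift in the state marginal and gives (J3). We then repeat the argument for the other receivers inside the conditioned law.

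For (b), the sender secretly picks a node $x$, the \emph{world}, and issues recommendations whose joint frequencies with the states follow $\gamma_x$. In truth she almost always picks the root. By (J1), the owner of $x$ cannot tell $x$ from its parent. By (J3), the sender can make $x$ look much more likely to him than its parent. By (J2), he then obeys if the receivers at the children of $x$ do.

The difficulty is to start this induction, since a justification need not end in an equilibrium, let alone a unique one. At each level we therefore use a small fraction of the decisions not yet under control to \emph{force} the desired actions through Assumption~\ref{as:ind}. The remaining uncontrolled decisions absorb the resulting imbalance in state frequencies. This makes incentives strict, and the uncontrolled share shrinks by a factor $1-\theta$ per level. The same estimate gives the rate in (c).
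\end{proof}

\subsection{Computing the Sender's Value}

With one receiver the tree has only two nodes, and the theorem takes a simple form.

\begin{corollary}[One receiver]\label{cor:one}
If $m=1$ and $\mu_1\ne\mu_0$, the sender's limiting value is
\begin{align*}
V=\max_{\gamma,\gamma'}\quad &u(\gamma)\\
\mathrm{s.t.}\quad&\nu(\gamma)=\mu_0,\qquad q_1(\gamma)=q_1(\gamma'),\\
&\gamma'\text{ is obedient},\qquad \KL{\nu(\gamma')}{\mu_1}\le\KL{\mu_0}{\mu_1}.
\end{align*}
\end{corollary}

Here $\gamma$ is what happens and $\gamma'$ is what the receiver believes. Classical persuasion is the same program with the extra constraint $\gamma=\gamma'$.

In general, depth $K=\lceil\theta^{-1}\log(1/\delta)\rceil$ gives $V$ to within $\delta$. The program has $|\Omega||\A|$ variables per node. With two receivers there are $2K+1$ nodes, and for any fixed game and priors the number of nodes is polynomial in $1/\delta$. For a finite framing space whose framings move every receiver, the limiting joint optimum is the largest of the corresponding values $V$.

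\section{The Effect of Weak Framing on Sender Utility}\label{sec:weak}

Let $\G^\circ$ and $V^\circ$ be the objects of Definition~\ref{def:just} when all $\mu_i$ are set equal to $\mu_0$. All budgets are then zero, so (J3) says $\nu_x=\mu_0$ and all constraints are linear. Theorem~\ref{thm:main} does not apply at this point, and with a common prior the best equilibrium gives only $U^*$. However, $V^\circ$ describes every sufficiently weak framing that moves all receivers. The proofs omitted from this section are in Appendix~\ref{app:weak}.

\begin{proposition}[Weak-framing limit]\label{prop:weak}
For all priors, $\G\supseteq\G^\circ$. As $\mu_1,\dots,\mu_m\to\mu_0$, we have $V\to V^\circ$. If $m=1$ and the framing has strength at most $\eps$, then for every $n$,
\[
\overline U_n\le V^\circ+\frac{\eps/2+\sqrt{\eta_n}}{p_0},\qquad\text{where }\eta_n=\frac{|\A|\log(n+1)}{n}.
\]
\end{proposition}

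\begin{corollary}\label{cor:bce}
Let $\gamma^1,\dots,\gamma^m$ be BCEs. Every outcome $\gamma$ with $\nu(\gamma)=\mu_0$ and $q_i(\gamma)=q_i(\gamma^i)$ for all $i$ lies in $\G^\circ$. Hence, under any framing that moves every receiver, it can be approached under all rationalizable play.
\end{corollary}
\begin{proof}
Place $\gamma^i$ at every node whose first entry is $i$. Then apply Proposition~\ref{prop:weak} and Theorem~\ref{thm:main}(b).
\end{proof}

A weak framing thus gives the sender two things. She can rematch actions with states and with each other, and she can eliminate unwanted equilibria. The second matters even when the target is itself a BCE. With a common prior, for instance, rare payoff shocks cannot dislodge the risk-dominant equilibrium of a $2\times2$ coordination game \cite{KM}.

In the running example, $U^*=1/2$ and $V^\circ=1$. The gap is also large in an instance that was not designed for this purpose.

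\begin{example}[Example 1 of \cite{DHL}]
There are two states, with $\mu_0=(\frac13,\frac23)$, and three actions. With rows indexed by actions,
\[
u=\begin{bmatrix}0&1\\1&0\\0.2&0.2\end{bmatrix},\qquad
v=\begin{bmatrix}0.65&0.15\\0.60&0.30\\0.10&0.50\end{bmatrix}.
\]
Actions $0,1,2$ are optimal when the probability of the first state lies in $[\frac34,1]$, $[\frac27,\frac34]$ and $[0,\frac27]$, respectively. Concavification gives $U^*=\frac49\approx0.44$. Obedient action frequencies $f$ satisfy $\frac34f_0+\frac27f_1\le\frac13$, and any matching of them to the states earns at most $f_0+\min\{f_1,\frac13\}+\frac15f_2$. This bound is largest at $f=(\frac{20}{63},\frac{21}{63},\frac{22}{63})$, where it is attained. So $V^\circ=\frac{227}{315}\approx0.72$.
\end{example}

\subsection{Optimizing without the Framing-to-Belief Mapping}

The scheme in the introduction was tuned to the number $51\%$. An LLM simulation is unlikely to deliver such precision. Our second theorem shows that it is not needed.

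\begin{theorem}[One scheme for all framings]\label{thm:universal}
For every $\delta\in(0,1)$ there is a number $n_\delta$, depending only on $\delta$ and the base game, with the following property. For every $\eps\in(0,1]$ and $n\ge n_\delta/\eps^2$ there is a single scheme such that, for every framing of strength at least $\eps$ on each receiver, all rationalizable outcomes give the sender at least $V^\circ-\delta$.
\end{theorem}

\begin{proof}[Proof Sketch]
We use the worlds of Theorem~\ref{thm:main} with a different rule for choosing among them. The sender picks the root if the empirical state distribution lies in a box of width $O(\eps)$ around $\mu_0$. If it lies outside this box but within a fixed larger one, she picks another node, with weights that grow geometrically in depth. Every prior of strength at least $\eps$ considers the inner box less likely than the surrounding shell by a factor $e^{\Omega(n\eps^2)}$, whatever the direction and size of its error.
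\end{proof}

Together with Proposition~\ref{prop:weak}, this settles joint optimization over weak framings, with no assumption on the size or shape of the framing space.

\begin{corollary}\label{cor:joint}
Let $m=1$ and suppose that all framings in $C$ have strength at most $\bar\eps$. Take any one of strength at least $\eps\in(0,1]$, and pair it with the scheme of Theorem~\ref{thm:universal}. For $n\ge n_\delta/\eps^2$, this policy is within $\delta+(\bar\eps/2+\sqrt{\eta_n})/p_0$ of the optimum over all framings and schemes.
\end{corollary}

The dependence on $\eps$ in Theorem~\ref{thm:universal} is optimal whenever $V^\circ-\delta>U^*$.

\begin{proposition}\label{prop:threshold}
There is a constant $B$, depending only on the base game, such that if the framing has strength at most $\eps$ on each receiver, then every Bayes--Nash equilibrium of every scheme gives the sender at most $U^*+B\eps\sqrt n$.
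\end{proposition}

Finally, the guarantee does not rely on receivers being certain of a wrong base rate. It is enough that they give the exact truth probability zero, as any Dirichlet prior does.

\begin{proposition}\label{prop:mixture}
Suppose that receiver $i$ instead believes the states to be i.i.d.\ from an unknown full-support distribution $\mu\sim\zeta_i$. If no $\zeta_i$ has an atom at $\mu_0$, then $\liminf_n\underline U_n\ge V^\circ$.
\end{proposition}

\section{Discussion}

For one decision, the value of a framing is controlled by how far it moves the prior \cite{DHL}. Over many decisions, there can be a large gain from moving the prior at all. The two findings are consistent: for each fixed $n$ the single-receiver value is continuous, but the continuity is not uniform in $n$. For a designer, this means that accurate simulation of weak framings matters little. For an auditor, it means that checking that a text barely moves beliefs, and that the announced scheme is really used, does not by itself protect receivers.

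Our results have limits. They require commitment to a scheme that correlates many decisions, and receivers who act before seeing the realized states. The constant $n_\delta$ may be large, especially with several receivers. We do not treat populations in which some receivers hold exactly the true prior, and we do not address the complexity of the single-decision problem. It would be interesting to find the value when $n\eps^2$ stays bounded, and to learn how much of the effect survives partial feedback or limited commitment.

\appendix
\section{Omitted Proofs in Section \ref{sec:main}}\label{app:main}

We use standard properties of relative entropy \cite{CT}, including the following two. First, vectors in $X^n$ have at most $(n+1)^{|X|}$ empirical distributions, and each such distribution $\nu$ satisfies
\begin{equation}\label{eq:types}
(n+1)^{-|X|}e^{-n\KL{\nu}{\mu}}\le\mu^{\otimes n}(\emp=\nu)\le e^{-n\KL{\nu}{\mu}}.
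\end{equation}
Second, by Jensen's inequality, laws $P',P$ and a function $F$ on a finite set satisfy
\begin{equation}\label{eq:dv}
\E_{P'}[F]\le\KL{P'}{P}+\log\E_P[e^F].
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Let $Q_i^0=\Delta(\A_i)\times\mathbb R$. For $k\ge1$, let $(q,r)\in Q_i^k$ if some outcome $\gamma$ is obedient for $i$ and satisfies
\[
q_i(\gamma)=q,\qquad\KL{\nu(\gamma)}{\mu_i}\le r,\qquad\big(q_j(\gamma),\,r+\ip{\nu(\gamma)}{h_{ij}}\big)\in Q_j^{k-1}\quad\forall j\in[m]\setminus\{i\}.
\]
By induction, each $Q_i^k$ is closed, convex, and closed under increasing $r$. Unrolling the recursion shows that
\begin{equation}\label{eq:GQ}
\gamma\in\G_K\iff\nu(\gamma)=\mu_0\ \text{ and }\ \big(q_i(\gamma),\KL{\mu_0}{\mu_i}\big)\in Q_i^K\quad\forall i\in[m].
\end{equation}

\begin{lemma}\label{lem:converse}
Fix any priors and any scheme for $n$ decisions, and let $\eta_n=\max_i|\A_i|\log(n+1)/n$. Consider any joint law of $(\bw,s,\ba_i)$ whose $(\bw,s)$-marginal $\tilde P$ is absolutely continuous with respect to $P_i$, and under which $\ba_i\in R^k(s_i)$ almost surely. Then
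\[
\Big(\E[\emp(\ba_i)],\ \tfrac1n\KL{\tilde P}{P_i}+k\eta_n\Big)\in Q_i^k.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, for all receivers at once. The case $k=0$ is trivial. Let $k\ge1$. For an empirical distribution $q$, let $S_q$ be the set of signals $s_i$ such that $R^k(s_i)$ contains a vector with empirical distribution $q$. When $S_q$ is nonempty, put $r(q)=-\frac1n\log P_i(S_q)$.

\emph{Step 1: $(q,\,r(q)+(k-1)\eta_n)\in Q_i^k$.} For each $s_i\in S_q$, fix a vector in $R^k(s_i)$ with empirical distribution $q$, and a conjecture that supports it. Draw $s_i\sim P_i(\cdot\mid S_q)$, let $\ba_i$ be the fixed vector, and draw $(\bw,s_{-i},\ba_{-i})$ from the conjecture. The law of $(\bw,s)$ is then $P'=P_i(\cdot\mid S_q)$, and $\KL{P'}{P_i}=nr(q)$.

Let $\gamma=\E[\emp(\bw,\ba)]$ and $\nu=\nu(\gamma)$. Clearly $q_i(\gamma)=q$. At each signal, replacing every occurrence of one action by another is unprofitable. Averaging over signals shows that $\gamma$ is obedient for $i$. Convexity, superadditivity against a product measure, and data processing give
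\[
n\KL{\nu}{\mu_i}\le\sum_t\KL{P'_{\omega_t}}{\mu_i}\le\KL{P'_{\bw}}{\mu_i^{\otimes n}}\le\KL{P'}{P_i}=nr(q).
\]
For $j\ne i$, the laws $P_i$ and $P_j$ have the same support, on which $\log(P_i/P_j)=\sum_th_{ij}(\omega_t)$. Hence $\frac1n\KL{P'}{P_j}=r(q)+\ip{\nu}{h_{ij}}$. Also $\ba_j\in R^{k-1}(s_j)$ almost surely. By induction,
\[
\big(q_j(\gamma),\ r(q)+(k-1)\eta_n+\ip{\nu}{h_{ij}}\big)\in Q_j^{k-1}.
\]
So $\gamma$ proves the claim of Step 1.

\emph{Step 2: averaging.} Let $F(s_i)=\max\{nr(q):s_i\in S_q\}$. Summing over the nonempty sets $S_q$,
\[
\E_{P_i}[e^F]\le\sum_qP_i(S_q)e^{nr(q)}\le(n+1)^{|\A_i|}\le e^{n\eta_n}.
\]
Under the law in the statement, $s_i\in S_{\emp(\ba_i)}$ almost surely. So \eqref{eq:dv} gives
\[
\E[r(\emp(\ba_i))]\le\tfrac1n\E_{\tilde P}[F]\le\tfrac1n\KL{\tilde P}{P_i}+\eta_n.
\]
Now average the points from Step 1 over $q=\emp(\ba_i)$. Since $Q_i^k$ is convex and closed under increasing $r$, the lemma follows.
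\end{proof}

Apply the lemma with $\tilde P=P_0$, for which $\KL{P_0}{P_i}=n\KL{\mu_0}{\mu_i}$. Every rationalizable outcome $\gamma$ has $\nu(\gamma)=\mu_0$ and
\begin{equation}\label{eq:finite}
\big(q_i(\gamma),\ \KL{\mu_0}{\mu_i}+K\eta_n\big)\in Q_i^K\qquad\text{for all }i\text{ and }K.
\end{equation}
Since $\eta_n\to0$ and $Q_i^K$ is closed, \eqref{eq:GQ} puts every limit point in every $\G_K$. \qed

\subsection{Plans and the Schemes They Define}

This subsection contains the construction shared by Theorems~\ref{thm:main} and~\ref{thm:universal}. It does not require $\mu_i\ne\mu_0$.

\paragraph{Labels.} Take the type space of Assumption~\ref{as:ind}. The \emph{labels} of receiver $i$ are
\[
\Lambda_i=(\Phi_i\times\{1,\dots,L\})\cup\{\bot\},
\]
and $\Lambda=\prod_i\Lambda_i$. Label $(\phi,k)$ has \emph{level} $k$ and \emph{allows} the actions in $R^k(\phi)$. Label $\bot$ allows all actions, and $(\phi,0)$ means $\bot$. We identify an action $a$ with the label $(\phi(a),L)$, which allows only $a$. In this way outcomes become distributions on $\Omega\times\Lambda$.

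A belief in $\Delta(\Omega\times\Lambda_{-i})$ \emph{forces} $\lambda\in\Lambda_i$ if the following holds for every random rule that maps $(\omega,\lambda_{-i})$ to actions allowed by $\lambda_{-i}$: all best responses of $i$ are allowed by $\lambda$. The set of beliefs that force $\lambda$ is relatively open. Indeed, its complement is the projection of the compact set of triples (belief, rule, best response not allowed by $\lambda$).

For $\lambda=(\phi,k)\in\Lambda_i$, define $\beta_\lambda\in\Delta(\Omega\times\Lambda)$ as follows. Receiver $i$ has label $\lambda$, the pair $(\omega,\phi_{-i})$ is drawn from $\beta_\phi$, and each $j\ne i$ has label $(\phi_j,k-1)$. By the definition of $R^k$, the belief that $\beta_\lambda$ gives to $i$ forces $\lambda$.

\begin{definition}[Plan]
A \emph{plan} of height $H$ is a family $(\Gamma_x)_{|x|\le H}$ of nonnegative measures on $\Omega\times\Lambda$, with no mass on the all-$\bot$ profile, such that for each $x\ne\varnothing$ with owner $i$ and parent $y$:
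\begin{enumerate}[label=(P\arabic*),nosep]
\item $\Gamma_x$ and $\Gamma_y$ give equal mass to each label $\lambda\in\Lambda_i\setminus\{\bot\}$;
\item if this mass is positive, then $\Gamma_x(\cdot\mid\lambda_i=\lambda)$ forces $\lambda$;
\item if $|x|=H$, then all receivers other than $i$ have label $\bot$ under $\Gamma_x$.
\end{enumerate}
\end{definition}

Fix $K\ge1$. Let $b_d=(1-\theta)^{K-d}$ for $0\le d\le K$, with $b_d=b_0$ for $d<0$ and $b_d=1$ for $d>K$. At depth $d$, a share $1-b_d$ of the decisions will follow the justification. Any term with the factor $1-b_d$ is read as zero when $d\ge K$.

\begin{lemma}\label{lem:plan}
Let $(\gamma_x)$ be a depth-$K$ justification of $\gamma$, and let $\xi>0$. Put $\kappa=pb_0/3$. For a node $x$ of depth $d$ with owner $i$, put $\bar\nu_x=(1-b_d)\nu_x+b_d\mu_i$, so that $\bar\nu_\varnothing=\mu_0$. There is a plan of height $H=K+L-1$ with rational entries such that, entrywise,
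\[
\Gamma_\varnothing\ge(1-b_0-\xi)\gamma\qquad\text{and}\qquad\nu(\Gamma_x)\le\bar\nu_x-\kappa\quad\text{for all }x.
\]
\end{lemma}

\begin{proof}
We set $\Gamma_x=(1-b_d)\gamma_x+Z_x$ for $d=|x|$, where $Z_\varnothing=0$. For $x\ne\varnothing$ with owner $i$ and parent $y$, let
\[
Z_x=\sum_{\lambda\in\Lambda_i\setminus\{\bot\}}z_x(\lambda)\beta_\lambda,\qquad z_x(\lambda)=(b_d-b_{d-1})\,\gamma_y(\lambda_i=\lambda)+Z_y(\lambda_i=\lambda).
\]
The first term of $z_x$ is zero when $d>K$. By (J1), the mass of $\lambda$ under $\Gamma_x$ is
\[
(1-b_{d-1})\gamma_y(\lambda_i=\lambda)+Z_y(\lambda_i=\lambda),
\]
which is its mass under $\Gamma_y$. This is (P1).

For (P2), suppose first that $\lambda$ has no mass under $(1-b_d)\gamma_x$. Then the conditional belief is that of $\beta_\lambda$, which forces $\lambda$. Otherwise $d<K$, the label $\lambda$ is an action $a$, and $z_x(a)>0$ by (J1). The conditional belief is then a mixture of $\gamma_x(\cdot\mid a)$ and $\beta_a$, with positive weight on the latter. Fix any rule for the other receivers. Under the first component their labels determine their actions, so $a$ is a best response by (J2). Under the second, $a$ is the unique best response. So $a$ is the unique best response to the mixture. (Mixing in a strictly inducing belief is also the device behind Theorem~2 of \cite{DHL}.)

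Under $\beta_\lambda$, the other receivers' labels are one level below $\lambda$. By induction on $d$, it follows that $z_x$ has total mass $b_{d-k}-b_{d-k-1}$ on level $L-k$, for $0\le k<L$. At depth $H$ only level $1$ has mass, and $1-b_H=0$. This gives (P3).

The total mass of $Z_x$ is $b_d-b_{d-L}$. Since $b_{d-1}\ge(1-\theta)b_d$ for all $d$, this is at most $L\theta b_d=pb_d/2$. Every entry of $\mu_i$ is at least $p$, so
\[
\nu(\Gamma_x)\le(1-b_d)\nu_x+pb_d/2\le\bar\nu_x-pb_0/2.
\]

It remains to make the entries rational. With supports held fixed, (P1) is a homogeneous linear system with integer coefficients, so its rational solutions are dense among its real solutions. Condition (P2) is open, and (P3) depends only on supports. A sufficiently close rational solution is therefore a plan that satisfies both stated bounds.
\end{proof}

\paragraph{From a plan to a scheme.} Fix a rational plan with common denominator $N$, and let $n'=N\lfloor n/N\rfloor$. A \emph{world rule} draws $W$, which is either a node of the plan or a null symbol. The law of $W$ depends on $\bw$ only through $\emp(\bw)$, and $W=x$ is permitted only if $\emp(\bw)\ge\nu(\Gamma_x)$.

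If $W$ is null, everyone gets a null signal. If $W=x$, the sender attaches a label profile to each decision. She does so uniformly at random subject to a quota: for each state $\omega$ and each profile $\bm\lambda$ other than all-$\bot$, exactly $n'\Gamma_x(\omega,\bm\lambda)$ decisions have state $\omega$ and profile $\bm\lambda$. The other decisions get the all-$\bot$ profile. The owner of $x$, if a receiver, is sent $x$ and his own string of $n$ labels. Every other receiver $j$ is sent $xj$ and his own string, or the null signal if $|x|=H$.

\begin{lemma}\label{lem:force}
For every rational plan there is $\rho\in(0,1)$ with the following property. Take any $n\ge N$, any permutation-invariant full-support receiver priors on $\Omega^n$, and any world rule such that
\begin{equation}\label{eq:ratio}
P_i(W=y)\le\rho\,P_i(W=x)\qquad\text{for every $x\ne\varnothing$ with owner $i$ and parent $y$.}
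\end{equation}
Then every rationalizable action vector uses only actions allowed by the receiver's labels. Consequently, every rationalizable outcome is entrywise at least $P_0(W=\varnothing)(1-N/n)\Gamma_\varnothing$.
\end{lemma}

\begin{proof}
Only finitely many beliefs appear in (P2). Choose $\rho$ so that any belief within total variation distance $\rho$ of one of them forces the same label.

Consider a signal $(x,w)$ of receiver $i$, where $w$ is his label string. It is sent only in world $x$ and in its parent $y$. By (P1), his string has the same label counts in these two worlds. By permutation invariance, in either world it is uniform among the strings with those counts. So \eqref{eq:ratio} gives
\[
P_i\big(W=y\mid(x,w)\big)\le\rho.
\]

Now condition on the signal and on $W=x$, and fix a label $\lambda\ne\bot$ that occurs in $w$. The conditional law is invariant under permutations that fix $w$. So the state and label profile have the same law at all decisions $t$ with $w_t=\lambda$. By the quota, the average of these laws is $\Gamma_x(\cdot\mid\lambda_i=\lambda)$. Hence each of them equals $\Gamma_x(\cdot\mid\lambda_i=\lambda)$.

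We show by downward induction on $d=|x|$ that all vectors in $R^{H-d+1}(x,w)$ respect $w$. Take a conjecture in which the others use vectors in $R^{H-d}$. Append $W$ to it, drawn from its conditional law given $(\bw,s)$. Fix $t$ with $w_t\ne\bot$. At this decision, assign to the other receivers their actual labels if $W=x$, and the label $\bot$ if $W=y$.

Their actions are allowed by the assigned labels. When $W=y$ this is trivial. When $W=x$ it follows from (P3) if $d=H$, and otherwise from the induction hypothesis, since their signals name nodes of depth $d+1$. Receiver $i$'s belief about $\omega_t$ and the assigned labels is within $\rho$ of $\Gamma_x(\cdot\mid\lambda_i=w_t)$, so it forces $w_t$. Utilities are additive, so the $t$-th entry of a best response is a best response in decision $t$. It is therefore allowed by $w_t$.

The last statement follows from the quota in world $\varnothing$, for a plan whose root is supported on action labels, as all our plans are.
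\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b) and (c)}

Fix $K\ge1$, $\gamma\in\G_K$ and $\xi>0$, and take the plan of Lemma~\ref{lem:plan}. We construct a world rule that satisfies \eqref{eq:ratio} for large $n$ and has $P_0(W=\varnothing)\to1$.

\paragraph{Exponents.} Let
\[
\sigma=\frac{b_0}{H+1}\min_{i\in[m]}\KL{\mu_0}{\mu_i}.
\]
This is positive because every $\mu_i\ne\mu_0$. Put $g_\varnothing=0$. For a node $x$ of depth $d\ge1$ with owner $i$, put
\[
g_x=(1-b_d)r_x-\KL{\bar\nu_x}{\mu_i}+(H+1-d)\sigma.
\]
Convexity and (J3) give $\KL{\bar\nu_x}{\mu_i}\le(1-b_d)r_x$, so $g_x\ge\sigma$. Let $e_j(x)=g_x+\KL{\bar\nu_x}{\mu_j}$. This will be approximately the rate at which receiver $j$ considers world $x$ unlikely. We claim that every edge of the plan satisfies
\begin{equation}\label{eq:gap}
e_j(x)\ge e_j(xj)+\sigma.
\end{equation}
For $|x|=d$, the right side equals $(1-b_{d+1})r_{xj}+(H+1-d)\sigma$. At the root,
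\[
e_j(\varnothing)=\KL{\mu_0}{\mu_j}=r_{(j)}\ge(1-b_1)r_{(j)}+b_0r_{(j)}\ge(1-b_1)r_{(j)}+(H+1)\sigma.
\]
At any other node, with owner $i$, identity \eqref{eq:change} gives
\begin{align*}
e_j(x)&=(1-b_d)r_x+\ip{\bar\nu_x}{h_{ij}}+(H+1-d)\sigma\\
&=(1-b_d)r_{xj}+b_d\KL{\mu_i}{\mu_j}+(H+1-d)\sigma.
\end{align*}
If $d<K$, then $r_{xj}\ge0$ by (J3), so $(1-b_d)r_{xj}\ge(1-b_{d+1})r_{xj}$. If $d\ge K$, both of these terms are zero. This proves \eqref{eq:gap}.

\paragraph{The world rule.} Choose $\tau\in(0,\kappa]$ such that, for all $x$ and $j$, every distribution $\nu$ with $\|\nu-\bar\nu_x\|_\infty\le\tau$ has $\KL{\nu}{\mu_j}\ge\KL{\bar\nu_x}{\mu_j}-\sigma/2$. Let $T_x$ be the event $\|\emp(\bw)-\bar\nu_x\|_\infty\le\tau$.

Given $\bw$, select each $x\ne\varnothing$ with probability $e^{-ng_x}\mathbf 1[T_x]$. These probabilities sum to $o(1)$, uniformly in $\bw$. With the remaining probability, select $\varnothing$ if $T_\varnothing$ holds, and the null symbol otherwise. Since $\tau\le\kappa$, Lemma~\ref{lem:plan} shows that this is a valid world rule for large $n$. The law of large numbers gives $P_0(W=\varnothing)\to1$.

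Apply the upper bound in \eqref{eq:types} to the empirical distributions in $T_x$, and the lower bound to a sequence of empirical distributions tending to $\bar\nu_{xj}$. We obtain
\[
P_j(W=x)\le e^{-n(e_j(x)-\sigma/2-o(1))},\qquad P_j(W=xj)\ge e^{-n(e_j(xj)+o(1))}.
\]
By \eqref{eq:gap} the ratio of these probabilities tends to zero, so \eqref{eq:ratio} holds for large $n$. By Lemma~\ref{lem:force}, for all large $n$, every rationalizable outcome $\gamma'$ of the scheme satisfies
\begin{equation}\label{eq:dom}
\gamma'\ge\big(1-(1-\theta)^K-2\xi\big)\gamma\qquad\text{entrywise}.
\end{equation}

\paragraph{Conclusion.} Since $\gamma'$ and $\gamma$ are probability distributions, \eqref{eq:dom} puts them within total variation distance $(1-\theta)^K+2\xi$. If $\gamma\in\G$, this holds for every $K$ and $\xi$. Letting $K\to\infty$ and $\xi\to0$ slowly with $n$ proves (b).

Part (a) and compactness give $\limsup\overline U_n\le V$. Part (b) gives $\liminf\underline U_n\ge V$. So both limits equal $V$. Finally, apply \eqref{eq:dom} to an optimal $\gamma\in\G_K$ and let $\xi\to0$. As $0\le u\le1$, we get $V\ge(1-(1-\theta)^K)V_K\ge V_K-(1-\theta)^K$. This proves (c). \qed

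\section{Omitted Proofs in Section \ref{sec:weak}}\label{app:weak}

\subsection{Proof of Proposition \ref{prop:weak}}

If $\nu_x=\mu_0$ at all nodes, then \eqref{eq:change} gives $r_x=\KL{\mu_0}{\mu_i}$ at every node owned by $i$. So (J3) holds for any priors, and $\G\supseteq\G^\circ$.

Now let the priors tend to $\mu_0$. For fixed $K$, the constraints are continuous in the outcomes and the priors. So every limit point of depth-$K$ justifications is a depth-$K$ justification for the common prior. Hence $\limsup V\le V_K^\circ$, the depth-$K$ value for the common prior. Since $V_K^\circ\downarrow V^\circ$, we get $V\to V^\circ$.

Finally let $m=1$, and let $\gamma$ be a rationalizable outcome. By \eqref{eq:finite} with $K=1$, there is an obedient $\gamma'$ with the same action marginal whose state marginal $\nu$ satisfies $\KL{\nu}{\mu_1}\le\KL{\mu_0}{\mu_1}+\eta_n$. By \eqref{eq:change}, this says
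\[
\KL{\nu}{\mu_0}\le\ip{\nu-\mu_0}{h_{10}}+\eta_n.
\]
Let $z$ be the total variation distance between $\nu$ and $\mu_0$. Pinsker's inequality gives $2z^2\le\eps z+\eta_n$, so $z\le\eps/2+\sqrt{\eta_n}$.

Put $\alpha=1/(1+z/p_0)$, so that $\alpha\nu\le\mu_0$. Add to $\alpha\gamma'$ the leftover state mass $\mu_0-\alpha\nu$, pairing each state with a best response to it. The result is a BCE whose action marginal is $\alpha q_1(\gamma)+(1-\alpha)q'$ for some distribution $q'$. It justifies the outcome $\alpha\gamma+(1-\alpha)\mu_0\otimes q'$, which therefore lies in $\G^\circ$. Hence $u(\gamma)\le V^\circ/\alpha\le V^\circ+z/p_0$. \qed

\subsection{Proof of Theorem \ref{thm:universal}}

Take an optimal $\gamma\in\G^\circ$. Apply Lemma~\ref{lem:plan} with all priors equal to $\mu_0$, with $\xi=\delta/4$, and with $K$ so large that $b_0\le\delta/4$. The resulting plan has $\Gamma_\varnothing\ge(1-\delta/2)\gamma$ and $\nu(\Gamma_x)\le\mu_0-\kappa$ for all $x$, where $\kappa\le p_0/3$.

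Let $N$ be its denominator and let $\rho$ be given by Lemma~\ref{lem:force}. Let $(\alpha_x)$ be the distribution on its non-root nodes with $\alpha_x\propto\rho^{-|x|}$, and put $\rho'=\rho\min_x\alpha_x$. None of these objects depends on $\eps$, $n$ or the framing.

Put $\tau=\kappa\eps/8$ and define
\[
T=\{\|\emp(\bw)-\mu_0\|_\infty\le\tau\},\qquad T'=\{\tau<\|\emp(\bw)-\mu_0\|_\infty\le\kappa\}.
\]
The world rule selects $\varnothing$ on $T$, draws a node from $(\alpha_x)$ on $T'$, and is null otherwise. It is valid because $\emp(\bw)\ge\mu_0-\kappa$ on $T\cup T'$. By the choice of $(\alpha_x)$, condition \eqref{eq:ratio} holds for any priors whenever the parent is not the root. When the parent is the root, it holds provided that
\begin{equation}\label{eq:shell}
P_i(T)\le\rho'P_i(T')\qquad\forall i\in[m].
\end{equation}

\begin{lemma}\label{lem:shell}
If $n\tau\ge1$ and $\mu$ has strength at least $\eps$, then $\mu^{\otimes n}(T)\le e^{-n\tau\eps}\mu^{\otimes n}(T')$.
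\end{lemma}

\begin{proof}
Let $\omega_+$ and $\omega_-$ maximize and minimize $\mu/\mu_0$. Let $M=\lfloor2n\tau\rfloor+1$, so that $2n\tau<M\le3n\tau$. Given a vector of state counts in $T$, move $M$ counts from $\omega_-$ to $\omega_+$. This map is injective. The new frequency of $\omega_+$ exceeds $\mu_0(\omega_+)+\tau$, and all new frequencies are within $4\tau\le\kappa<p_0$ of $\mu_0$. So the image is a valid count vector in $T'$.

If $k_+$ and $k_-$ are the original counts of the two states, the move multiplies the probability by
\[
\Big(\frac{\mu(\omega_+)}{\mu(\omega_-)}\Big)^M\frac{k_-!\,k_+!}{(k_--M)!\,(k_++M)!}\ \ge\ \Big(\frac{\mu(\omega_+)}{\mu(\omega_-)}\cdot\frac{\mu_0(\omega_-)-4\tau}{\mu_0(\omega_+)+4\tau}\Big)^M\ \ge\ \Big(e^\eps\,\frac{1-\eps/6}{1+\eps/6}\Big)^M.
\]
The last step uses $4\tau\le p_0\eps/6$. Since $(1-y)/(1+y)\ge e^{-3y}$ for $0\le y\le1/6$, this factor is at least $e^{M\eps/2}\ge e^{n\tau\eps}$. Summing over the count vectors in $T$ proves the lemma.
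\end{proof}

We have $n\tau\eps=\kappa n\eps^2/8$, and Hoeffding's inequality gives $P_0(T)\ge1-2|\Omega|e^{-\kappa^2n\eps^2/32}$. As $\eps\le1$, there is $n_\delta$ such that $n\eps^2\ge n_\delta$ implies
\[
n\tau\ge1,\qquad e^{-n\tau\eps}\le\rho',\qquad P_0(T)\ge1-\delta/4,\qquad N/n\le\delta/4.
\]
Then \eqref{eq:shell} holds for every framing of strength at least $\eps$ on each receiver. By Lemma~\ref{lem:force}, every rationalizable outcome is at least $(1-\delta/4)^2(1-\delta/2)\gamma\ge(1-\delta)\gamma$. Its utility is therefore at least $V^\circ-\delta$. \qed

\subsection{Proof of Proposition \ref{prop:threshold}}

The function $h_{i0}$ has range of length at most $\eps$, and $\E_{\mu_0}[e^{h_{i0}}]=1$. Hoeffding's lemma gives $\KL{\mu_0}{\mu_i}=-\E_{\mu_0}[h_{i0}]\le\eps^2/8$. By Pinsker's inequality, $P_0$ and $P_i$ are within total variation distance $\eps\sqrt n/4$. The same is true after appending the equilibrium actions.

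The equilibrium outcome computed under $P_i$ is obedient for $i$. So the true outcome, whose state marginal is $\mu_0$, violates each obedience constraint by at most $\eps\sqrt n/2$. Hoffman's bound \cite{Hof} states that the distance from a point to a nonempty polyhedron is at most a constant, depending only on the defining linear system, times the largest constraint violation. Applying it to the polytope of BCEs proves the claim. \qed

\subsection{Proof of Proposition \ref{prop:mixture}}

Fix $\delta$ and use the scheme of Theorem~\ref{thm:universal} with a small fixed $\eps$. The receivers' priors are permutation-invariant and have full support, so Lemma~\ref{lem:force} applies. It suffices to show, for each $i$, that \eqref{eq:shell} holds for every small enough $\eps$ and all large $n$. Let $z$ be the $\zeta_i$-mass of $\{\mu:\|\mu-\mu_0\|_\infty\le\kappa/2\}$.

Suppose $z>0$. The law of large numbers and dominated convergence give
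\[
\liminf_nP_i(T\cup T')\ge z,\qquad\limsup_nP_i(T)\le\zeta_i\{\mu:\|\mu-\mu_0\|_\infty\le\tau\}.
\]
The last quantity tends to zero with $\eps$, because $\zeta_i$ has no atom at $\mu_0$. This gives \eqref{eq:shell}.

Suppose $z=0$. A prior of strength less than $\eps$ satisfies $e^{-\eps}\le\mu/\mu_0\le e^\eps$. So for small $\eps$, $\zeta_i$-almost every $\mu$ has strength at least $\eps$. Integrating Lemma~\ref{lem:shell} over $\mu$ gives \eqref{eq:shell} for large $n$.

Thus $\liminf_n\underline U_n\ge V^\circ-\delta$ for every $\delta\in(0,1)$. \qed

\end{document}
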